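# A short proof of Bate's structure theorem for Lipschitz differentiability spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bate proved that a metric measure space satisfies Rademacher's theorem in Cheeger's sense if and only if it splits into countably many pieces, each with a universal family of Alberti representations. We give a short proof that uses only textbook analysis. An alternating series shows that the derivative is weakly continuous. The representations are then built by greedily packing chains in finite partially ordered sets. The same construction gives representations in every cone and with almost optimal speed.

## 1. Introduction

### Definitions

As in [B], $(X,d)$ is a complete separable metric space and $\mu$ is a finite Borel measure that vanishes on isolated points. We write $|E|$ for the Lebesgue measure of $E\subset\mathbb R$. For $f:X\to\mathbb R^k$ put
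$$\Delta f(x,y)=\frac{f(y)-f(x)}{d(x,y)},\qquad \operatorname{LIP}f=\sup_{x\ne y}|\Delta f(x,y)|,\qquad \operatorname{Lip}(f,x)=\limsup_{y\to x}|\Delta f(x,y)|.$$
Empty suprema are $0$.

Let $\varphi:X\to\mathbb R^n$ be Lipschitz. A function $f:X\to\mathbb R$ is *differentiable* at $x$ if there is a unique vector $Df(x)\in\mathbb R^n$ with $\operatorname{Lip}(f-Df(x)\cdot\varphi,x)=0$. For a Borel set $U$, the pair $(U,\varphi)$ is a *differentiability chart* if every Lipschitz function is differentiable almost everywhere on $U$. A *Lipschitz differentiability space* is a countable union of such charts (Cheeger [C], Keith [K]).

A *fragment* is a bi-Lipschitz map $\gamma$ from a nonempty compact subset of $\mathbb R$ into $X$. Its pointwise Lipschitz constant is $\operatorname{Lip}(\gamma,t)$. The space $\Gamma$ of fragments carries the Hausdorff distance between graphs.

An *Alberti representation* $\mathcal A$ of $\mu|_A$ consists of a Borel probability measure $P$ on $\Gamma$ and measures $\mu_\gamma\ll\mathcal H^1|_{\operatorname{im}\gamma}$ such that
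$$\mu(B)=\int\mu_\gamma(B)\,dP(\gamma)\qquad\text{for all Borel }B\subset A,$$
with Borel integrand. A statement holds *along* $\mathcal A$ if it holds for $P$-a.e. $\gamma$ and $\mu_\gamma$-a.e. point $x=\gamma(t)\in A$.

For a unit vector $w$ and $0<\theta<1$, let $C(w,\theta)=\{u:w\cdot u\ge(1-\theta)|u|\}$. We use the following notions from [B].

- $\mathcal A$ is *in the $\varphi$-direction* of a cone $C$ if $(\varphi\circ\gamma)'(t)\in C\setminus\{0\}$ along $\mathcal A$.
- Cones $C_1,\dots,C_n$ are *independent* if every choice of vectors $u_i\in C_i\setminus\{0\}$ is linearly independent. Representations in the $\varphi$-directions of such cones are *$\varphi$-independent*.
- $\mathcal A$ has *$f$-speed* $\eta$ if $|(f\circ\gamma)'(t)|\ge\eta\operatorname{Lip}(f,x)\operatorname{Lip}(\gamma,t)$ along $\mathcal A$.
- A family $\mathcal A_1,\dots,\mathcal A_n$ of $\varphi$-independent representations of $\mu|_A$, each with positive $\varphi$-speed, is *universal* if some $\eta>0$ has the following property. For every Lipschitz $f:X\to\mathbb R$ there is a Borel partition $A=A_1\cup\dots\cup A_n$ such that $\mathcal A_i$, restricted to $A_i$, has $f$-speed $\eta$.

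Finally, suppose that $\gamma_1,\dots,\gamma_n$ are fragments with $\gamma_i(0)=x$, that $0$ is a density point of their domains, and that the vectors $(\varphi\circ\gamma_i)'(0)$ form a basis. A vector $a$ with $(f\circ\gamma_i)'(0)=a\cdot(\varphi\circ\gamma_i)'(0)$ for all $i$ is a *gradient* of $f$ at $x$.

### The theorem

**Theorem 1 (Bate).** *Let $U\subset X$ be Borel and let $\varphi:X\to\mathbb R^n$ be Lipschitz. The following are equivalent.*

1. *$(U,\varphi)$ is a differentiability chart.*
2. *$U$ has a countable Borel partition into sets $A$ such that each $\mu|_A$ has a universal family of $n$ $\varphi$-independent Alberti representations.*

*In particular, $X$ is a Lipschitz differentiability space if and only if it has a countable Borel partition into sets with finite universal families. Moreover, every differentiability chart has the following properties.*

- *(a) $\mu|_U$ has an Alberti representation in the $\varphi$-direction of every cone.*
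- *(b) For Lipschitz $f$ and a.e. $x\in U$, a gradient of $f$ at $x$ exists, and every gradient equals $Df(x)$.*
- *(c) If $\psi:X\to\mathbb R^k$ is Lipschitz and a subset of $U$ of positive measure has $k$ $\psi$-independent representations, then $k\le n$.*

This is the main theorem of [B] (Theorems 6.6 and 7.8), together with Corollary 6.7 and Theorem 9.5 there. Theorem 6.6 also asserts that certain auxiliary sets are null; we prove this in Section 6. We do not reprove the secondary criteria of [B] that deduce differentiability from doubling or porosity hypotheses.

### Previous proofs

Bate's proof of (1)⇒(2) has four stages.

- He applies the Glicksberg–König–Seever decomposition theorem to curves in a Banach space containing $X$. This splits $\mu$ into a represented part and a part on a set that is null on suitable fragments.
- An induction with repeated refinement of cones produces independent representations.
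- On the exceptional sets he constructs width functions by minimising over curves, following Alberti, Csörnyei and Preiss.
- He truncates and sums these functions on "structured charts" to obtain a non-differentiable function.

The converse uses further refinements, and (a) has a separate proof.

Schioppa [S] recast the theory using Weaver's derivations [W]. He obtained almost optimal speed and the equality $\operatorname{Lip}f=\operatorname{lip}f$; see also Cheeger–Kleiner–Schioppa [CKS]. Bate, Eriksson-Bique and Soultanis [BES] gave a streamlined treatment through modulus and $*$-upper gradients. Both [S] and [BES] combine a Rainwater-type decomposition with an approximation theorem for Lipschitz functions. Another route from derivations to fragments goes through the structure of metric 1-currents [BCTVW]. The recent note [B2] uses the original scheme of [B].

### What is new

The statements are known. The contribution is the proof, which has three parts.

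- We prove weak continuity of $D$ directly from differentiability, before any fragment is available (Section 3).
- We construct representations by a finite greedy algorithm and a weak limit (Section 4). The only test function needed is an explicit finite maximum. The cone is prescribed in advance, so independence needs no induction.
- We reduce the converse to the fact that $n$ vectors do not span $\mathbb R^{n+1}$ (Section 5).

The proof uses no Rainwater-type or minimax theorem, no Banach space embedding, no minimisation over curves, no refinement of representations, and no theory of modulus, derivations or currents. Beyond basic measure theory, it uses weak compactness and Mazur's lemma in $L^2$, McShane's extension theorem, and two compactness facts on compact metric spaces: for closed subsets, and for measures of bounded mass. Part (b) also uses the measurability of analytic sets.

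Several ingredients have earlier sources. Alternating series of this kind go back to Zahorski [Z]. Lemma 3 is the porosity theorem of Bate and Speight [BS], which we reprove. Mazur's lemma is used to prove weak continuity under a Poincaré inequality in [G], and the Euclidean relation between closability and curves is studied in [ABM]. The height function of a partial order is Mirsky's [M]. Chains and antichains were used to cover null sets in [ACP] and [S].

## 2. Preliminaries

**Norms.** Put $\|a\|_x=\operatorname{Lip}(a\cdot\varphi,x)$. This is a seminorm on $\mathbb R^n$, bounded by $|a|\operatorname{LIP}\varphi$. If $\operatorname{Lip}(f-a\cdot\varphi,x)=0$, then $\operatorname{Lip}(f,x)=\|a\|_x$, and $a$ is unique exactly when $\|\cdot\|_x$ is a norm. Hence a differentiability chart $U$ is, up to a null set, the increasing union of the sets
$$U_m=\{x\in U:\ |a|\le m\|a\|_x\text{ for all }a\}.$$
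On $U_m$ we have $|Df|\le m\operatorname{LIP}f$ almost everywhere.

**Measurability.** For continuous $f$ and $0\le s<r$, the function
$$(x,a)\mapsto\sup_{s<d(x,y)<r}|\Delta(f-a\cdot\varphi)(x,y)|$$
is lower semicontinuous. Thus, for Lipschitz $f$, the function $\operatorname{Lip}(f-a\cdot\varphi,x)$ is Borel in $x$. It is also Lipschitz in $a$, so its minimum over any compact set of vectors $a$ is Borel in $x$. It follows that $U_m$, the set where $f$ is differentiable, and $Df$ are Borel.

**Fragments.** If $\mathcal A$ represents $\mu|_A$, then a Borel property of $x$ holds a.e. on $A$ if and only if it holds along $\mathcal A$. For Lipschitz $f$, Lebesgue's theorem shows that $(f\circ\gamma)'(t)$ exists along $\mathcal A$. It satisfies
$$|(f\circ\gamma)'(t)|\le\operatorname{Lip}(f,x)\operatorname{Lip}(\gamma,t).\tag{1}$$
If $Df(x)$ and $(\varphi\circ\gamma)'(t)$ exist at $x=\gamma(t)$, then
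$$(f\circ\gamma)'(t)=Df(x)\cdot(\varphi\circ\gamma)'(t).\tag{2}$$

**Cones.** Let $C_1,\dots,C_n\subset\mathbb R^n$ be independent. Let $\xi$ be the minimum of $\max_i|a\cdot u_i|$ over unit vectors $a\in\mathbb R^n$ and $u_i\in C_i$. By compactness, $\xi>0$. By the definition of $\xi$, the closed sets
$$W_i=\{a:\ |a\cdot u|\ge\xi|a||u|\text{ for all }u\in C_i\}\tag{3}$$
cover $\mathbb R^n$.

## 3. The derivative is weakly continuous

In this section and the next, $(U,\varphi)$ is a differentiability chart. We first show that, on sufficiently thick annuli, the upper limit defining $\operatorname{Lip}(f,x)$ is a limit.

**Lemma 2.** *There are radii $r_k\downarrow0$ with $r_{k+1}/r_k\to0$ such that, for a.e. $x\in U$ and every function $f$ differentiable at $x$,*
$$\Lambda_kf(x):=\sup_{r_{k+1}<d(x,y)<r_k}|\Delta f(x,y)|\longrightarrow\operatorname{Lip}(f,x).$$

*Proof.* Enumerate $\mathbb Q^n=\{a_1,a_2,\dots\}$ and put $r_1=1$. Given $r_k$, the quantity $\Lambda_k(a\cdot\varphi)(x)$ increases to a limit at least $\|a\|_x$ as $r_{k+1}\downarrow0$. So we may choose $r_{k+1}\le r_k/(k+1)$ such that
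$$\Lambda_k(a_j\cdot\varphi)(x)\ge\|a_j\|_x-1/k\qquad(j\le k)$$
outside a set of measure $2^{-k}$.

By Borel–Cantelli, for a.e. $x$ we have $\Lambda_k(a\cdot\varphi)(x)\to\|a\|_x$ for all rational $a$. These functions are uniformly Lipschitz in $a$, so the convergence holds for all $a$. Now take $a=Df(x)$ and use $\Lambda_k(f-a\cdot\varphi)(x)\to0$. ∎

**Lemma 3.** *Let $A\subset U$ be a nonempty Borel set and let $g=d(\cdot,A)$. Then $\operatorname{Lip}(g,x)=0$ for a.e. $x\in A$. Consequently:*

- *(i) Lipschitz functions that agree on $A$ have the same derivative a.e. on $A$.*
- *(ii) If $F:X\to\mathbb R$ satisfies $|F(y)-F(x)|\le Md(x,y)$ for all $x\in A$ and $y\in X$, then $F$ is differentiable a.e. on $A$.*

*Proof.* Define the 1-Lipschitz function
$$\chi(t)=\Big|[0,t]\cap\bigcup_{j\ge1}(r_{4j+2},r_{4j})\Big|.$$
Let $0\le t<r_k$. Then $|\chi(t)-t|\le r_{k+2}$ if $k=4j$, and $\chi(t)\le r_{k+2}$ if $k=4j+2$. For $x\in A$ we have $g(y)\le d(x,y)$. Since $r_{k+2}/r_{k+1}\to0$, it follows that
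$$\Lambda_{4j}(\chi\circ g)(x)-\Lambda_{4j}g(x)\to0,\qquad\Lambda_{4j+2}(\chi\circ g)(x)\to0.$$
Lemma 2 gives $\operatorname{Lip}(g,x)=\operatorname{Lip}(\chi\circ g,x)=0$ for a.e. $x\in A$.

In (i), the difference of the two functions is bounded in absolute value by a multiple of $g$. In (ii), let $\tilde F$ be an $M$-Lipschitz extension of $F|_A$; then $|F-\tilde F|\le2Mg$. In both cases the difference has pointwise Lipschitz constant $0$ a.e. on $A$. ∎

**Proposition 4.** *If $h_l\to0$ uniformly and $\sup_l\operatorname{LIP}h_l<\infty$, then $Dh_l\to0$ weakly in $L^2(U_m;\mathbb R^n)$ for every $m$.*

*Proof.* We may assume that $\operatorname{LIP}h_l\le1$, so that $|Dh_l|\le m$. If the claim fails, a subsequence of $Dh_l$ converges weakly to a nonzero Borel function $v$ with $|v|\le m$. By Mazur's lemma, we may replace the $h_l$ by convex combinations of tails and assume that $Dh_l\to v$ in $L^2$. Choose $\varepsilon>0$ such that
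$$A=\{x\in U_m:\|v(x)\|_x>2\varepsilon\}$$
has positive measure.

We choose functions $g_1,g_2,\dots$ among the $h_l$, and indices $0=k_0<k_1<\cdots$, such that
$$|\Delta g_j(x,y)|\le2^{-j}\varepsilon\qquad\text{if }d(x,y)>r_{k_{j-1}+1},\tag{4}$$
$$|\Delta g_j(x,y)-v(x)\cdot\Delta\varphi(x,y)|\le2^{-j}\varepsilon\qquad\text{if }x\in A\setminus N_j,\ \ 0<d(x,y)<r_{k_j},\tag{5}$$
where $N_j$ is Borel and $\mu(N_j)<2^{-j-1}\mu(A)$.

Given $k_{j-1}$, take $g_j=h_l$ with $l$ large. Then (4) holds by uniform convergence. Also, $\|Dg_j(x)-v(x)\|_x<2^{-j}\varepsilon$ on $A$ outside a set of measure less than $2^{-j-1}\mu(A)$. The supremum over $y$ in (5) decreases to $\|Dg_j(x)-v(x)\|_x$ as $k_j\to\infty$, for a.e. $x\in A$. So (5) holds for large $k_j$.

The set $B=A\setminus\bigcup_jN_j$ has positive measure. After subtracting constants, we may assume that all $g_j$ vanish at a fixed point. By (4), the series
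$$F=g_1-g_2+g_3-\cdots$$
then converges pointwise. Put $\sigma_J=1$ for odd $J$ and $\sigma_J=0$ for even $J$.

Let $x\in B$ and $y\ne x$, and let $J$ be the number of indices $j\ge1$ with $d(x,y)<r_{k_j}$. Apply (5) for $j\le J$, the bound $|\Delta g_{J+1}|\le1$, and (4) for $j\ge J+2$. This gives
$$|\Delta F(x,y)-\sigma_J\,v(x)\cdot\Delta\varphi(x,y)|\le1+\varepsilon.$$
Since $v$ is bounded, Lemma 3(ii) shows that $F$ is differentiable a.e. on $B$.

If $r_{k_J+1}<d(x,y)<r_{k_J}$, then (4) also applies to $j=J+1$, and the bound improves to $\varepsilon$. Let $J\to\infty$, first through even and then through odd values. For a.e. $x\in B$, Lemma 2 gives
$$\operatorname{Lip}(F,x)\le\varepsilon\qquad\text{and}\qquad\operatorname{Lip}(F,x)\ge\|v(x)\|_x-\varepsilon>\varepsilon.$$
This is a contradiction. ∎

## 4. Packing chains

For closed $E\subset X$ and $s\ge0$, the function
$$\gamma\mapsto|\gamma^{-1}(E)+[0,s]|\quad\text{is upper semicontinuous on }\Gamma.\tag{6}$$
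Indeed, if $\gamma_j\to\gamma$, then any sequence $t_j\in\gamma_j^{-1}(E)$ has a subsequence converging to a point of $\gamma^{-1}(E)$. So every open set containing $\gamma^{-1}(E)+[0,s]$ contains $\gamma_j^{-1}(E)+[0,s]$ for large $j$.

By (6) and the $\pi$–$\lambda$ theorem, $\gamma\mapsto|\gamma^{-1}(B)|$ is Borel for every Borel set $B$. Call a finite Borel measure $Q$ on $\Gamma$ a *plan* if the measure
$$\overline Q(B)=\int|\gamma^{-1}(B)|\,dQ(\gamma)$$
is finite. Countably many plans $Q_j$ can be *combined* into a plan $\sum c_jQ_j$ by choosing small $c_j>0$.

A plan with $\mu|_A\ll\overline Q$ gives an Alberti representation of $\mu|_A$. To see this, let $q$ be a Borel density of $\mu|_A$ with respect to $\overline Q$, vanishing off $A$, and put
$$P=\frac{Q}{Q(\Gamma)},\qquad\mu_\gamma(B)=Q(\Gamma)\int_{\gamma^{-1}(B)}q(\gamma(t))\,dt.$$
If $\mu(A)=0$, we instead take $\mu_\gamma=0$, and all conditions along the representation are vacuous.

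**Proposition 5.** *Let $K\subset U_m$ be compact, let $\tau:X\to\mathbb R$ be Lipschitz, and let $\rho$ be a metric on $X$ that is bi-Lipschitz equivalent to $d$. Put*
$$p_z(x)=\tau(x)-\tau(z)-\rho(z,x).$$
*Suppose that there are $w\in\mathbb R^n$ and $\kappa>0$ such that, for each $z\in K$,*
$$w\cdot Dp_z\ge\kappa\quad\text{a.e. on }K.$$
*Then $\mu|_K\ll\overline Q$ for a plan $Q$ concentrated on the set $G$ of fragments in $K$ that satisfy*
$$\tau(\gamma(t))=t,\qquad\rho(\gamma(s),\gamma(t))\le|s-t|\qquad(s,t\in\operatorname{dom}\gamma).\tag{7}$$

*Proof.* The graphs of the elements of $G$ are exactly the nonempty compact subsets of $\{(\tau(x),x):x\in K\}$ on which $\rho(x,y)\le|\tau(x)-\tau(y)|$. This is a closed condition, so $G$ is compact.

For $r>0$, an *$r$-chain* is a finite sequence $S=(z_1,\dots,z_\ell)$ in $K$ with $p_{z_i}(z_{i+1})\ge r$ for all $i<\ell$. The triangle inequality gives
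$$\tau(z_j)-\tau(z_i)\ge\rho(z_i,z_j)+r\qquad(i<j).$$
Hence $\tau(z_i)\mapsto z_i$ defines a fragment $\gamma_S\in G$ whose domain is $r$-separated.

Let $L\ge1$ be a common Lipschitz constant of the functions $p_z$, and fix $\varepsilon>0$. By Proposition 4, there is $c>0$ such that
$$\int_Kw\cdot Dh\,d\mu\le\kappa\varepsilon\qquad\text{whenever }\operatorname{LIP}h\le L\text{ and }0\le h\le6c.\tag{8}$$
Call an $r$-chain *long* if it has at least $c/r$ points.

**Step 1: a set without long chains is small.** We claim that, if a finite set $Y\subset K$ contains no long $r$-chain, then
$$\mu\{x\in K:d(x,Y)\le r/L\}\le\varepsilon.\tag{9}$$

We may assume that $Y$ is nonempty. For $z\in Y$, let $H(z)$ be the largest number of points in an $r$-chain in $Y$ ending at $z$. Thus $1\le H(z)<c/r$. Put
$$f_z=4rH(z)+\min\{p_z,2r\},\qquad h=\max\Big\{0,\ \max_{z\in Y}f_z\Big\}.$$
Then $\operatorname{LIP}h\le L$ and $0\le h\le6c$. At every point, $h$ agrees with one of finitely many constants or with one of the functions $4rH(z)+p_z$. By Lemma 3(i), $w\cdot Dh\ge0$ a.e. on $K$. Moreover, $w\cdot Dh\ge\kappa$ at a.e. point of $K$ where the second alternative holds.

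We show that the second alternative holds whenever $d(x,y)\le r/L$ for some $y\in Y$. Since $p_y(y)=0$, we have
$$f_y(x)\ge4rH(y)-r>0.$$
If $z\in Y$ and $p_z(x)\ge2r$, then $p_z(y)\ge r$. Hence $H(y)\ge H(z)+1$, and
$$f_y(x)\ge4rH(z)+3r>f_z(x).$$
So the maximum defining $h(x)$ is attained at some $z$ with $p_z(x)<2r$, as required. Now (8) gives (9).

**Step 2: greedy packing.** Partition $K$ into finitely many Borel cells $K_z\ni z$, indexed by $z\in Z$, each of diameter at most $r/L$. Give $z$ the weight $\mu(K_z)$.

As long as the points of positive weight contain a long $r$-chain $S$, let $a_S$ be the least weight on $S$ and subtract it from every point of $S$. Each round reduces some weight to zero, so the process stops. The points whose weight is still positive contain no long chain. By Step 1 their cells have total measure at most $\varepsilon$, so the total remaining weight is at most $\varepsilon$.

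Define a measure on $G$ by
$$Q_r=\frac1r\sum_Sa_S\,\delta_{\gamma_S},$$
where the sum is over the selected chains. Since $\#S\ge c/r$ and $\sum_Sa_S\,\#S\le\mu(K)$, we have $Q_r(G)\le\mu(K)/c$.

Let $E\subset K$ be compact, let $s\ge r$, and let $E_s$ be the closed $s$-neighbourhood of $E$. Every cell $K_z$ that meets $E$ has $z\in E_s$. Therefore
$$\mu(E)\le\varepsilon+\sum_Sa_S\,\#(S\cap E_s)\le\varepsilon+\int|\gamma^{-1}(E_s)+[0,s]|\,dQ_r(\gamma).\tag{10}$$
The last inequality holds because the domain of each $\gamma_S$ is $r$-separated.

**Step 3: the limit.** The constant $c$ does not depend on $r$. So, along some sequence $r\to0$, the measures $Q_r$ converge weakly to a finite measure $Q^\varepsilon$ on $G$. It is a plan, because all domains lie in the compact set $\tau(K)$.

The integrand in (10) is bounded on $G$ and upper semicontinuous by (6). Hence the bound for $\mu(E)$ holds with $Q^\varepsilon$ in place of $Q_r$, for every $s>0$. As $s\downarrow0$, the sets $\gamma^{-1}(E_s)+[0,s]$ decrease to $\gamma^{-1}(E)$. Thus
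$$\mu(E)\le\varepsilon+\overline{Q^\varepsilon}(E)\qquad\text{for every compact }E\subset K.$$

Combine the plans $Q^{1/j}$, $j\ge1$, into a plan $Q$. Every compact $\overline Q$-null subset of $K$ is then $\mu$-null. By inner regularity, $\mu|_K\ll\overline Q$. ∎

## 5. Proof of Theorem 1

We may assume that $\mu(U)>0$.

### Charts have representations in every cone

Let $(U,\varphi)$ be a differentiability chart. Fix a cone $C(w,\theta)$ and a compact set $K\subset U_m$. Put
$$\delta=\frac{\theta}{2m},\qquad\tau=w\cdot\varphi,\qquad\rho(x,y)=(1-\theta)|\varphi(x)-\varphi(y)|+\delta\,d(x,y).$$

Fix $z\in K$. Almost everywhere on $K$ we have $D\tau=w$, and the derivative of $d(z,\cdot)$ has length at most $m$. The derivative of $|\varphi-\varphi(z)|$ is a unit vector where $\varphi\ne\varphi(z)$, by the chain rule. It vanishes a.e. where $\varphi=\varphi(z)$, by Lemma 3(i). Hence
$$w\cdot Dp_z\ge1-(1-\theta)-\delta m=\theta/2\qquad\text{a.e. on }K,$$
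and Proposition 5 applies.

By (7), for $\gamma\in G$ the vector $u=(\varphi\circ\gamma)'(t)$, wherever it exists, satisfies
$$w\cdot u=1,\qquad(1-\theta)|u|\le1,\qquad\delta\operatorname{Lip}(\gamma,t)\le1.$$
In particular,
$$u\in C(w,\theta)\setminus\{0\},\qquad|u|\ge\delta\operatorname{Lip}(\gamma,t).\tag{11}$$

Exhaust $U_m$, up to a null set, by countably many compact sets and combine their plans. This gives a representation of $\mu|_{U_m}$ along which (11) holds. Combining the plans over all $m$ proves (a).

### (1) implies (2)

Choose $\theta$ so small that the cones $C_i=C(e_i,\theta)$ about the coordinate vectors are independent. Let $\mathcal A_1,\dots,\mathcal A_n$ be the corresponding representations of $\mu|_{U_m}$. By (11), each has $\varphi$-speed $\delta/\operatorname{LIP}\varphi$.

Let $f$ be Lipschitz. With $W_i$ as in (3), the Borel sets $\{Df\in W_i\}$ cover almost all of $U_m$. On the $i$th set, along $\mathcal A_i$, formulas (2) and (11) give
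$$|(f\circ\gamma)'(t)|\ge\xi\,|Df(x)|\,|u|\ge\frac{\xi\delta}{\operatorname{LIP}\varphi}\operatorname{Lip}(f,x)\operatorname{Lip}(\gamma,t).$$
The constant does not depend on $f$, so the family is universal. The sets $U_m\setminus U_{m-1}$, with $U_0=\emptyset$, and the remaining null set form the required partition.

### (2) implies (1)

Let $\mathcal A_1,\dots,\mathcal A_n$ be a universal family for $\mu|_A$, with constant $\eta$. It suffices to show that $(A,\varphi)$ is a differentiability chart.

*Independence gives uniqueness.* With $W_i$ as in (3), define the Borel functions
$$\lambda_i(x)=\inf\{\|a\|_x:\ a\in W_i,\ |a|=1\}.$$
By (1), along $\mathcal A_i$ we have
$$\lambda_i(x)\operatorname{Lip}(\gamma,t)\ge\xi\,|(\varphi\circ\gamma)'(t)|>0.$$
So each $\lambda_i$ is positive a.e. on $A$. Since the $W_i$ cover $\mathbb R^n$, the seminorm $\|\cdot\|_x$ is a norm for a.e. $x\in A$.

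*Universality gives existence.* Let $f$ be Lipschitz, put $\Phi=(\varphi,f)$, and enumerate $\mathbb Q^{n+1}=\{b_1,b_2,\dots\}$. Let $A=\bigcup_iA_{ij}$ be the partition that universality provides for $b_j\cdot\Phi$, and put
$$g_{ij}(x)=\eta\operatorname{Lip}(b_j\cdot\Phi,x)\,\mathbf 1_{A_{ij}}(x).$$
For fixed $i$, consider the following property of $x$:
$$\text{some }u\in\mathbb R^{n+1}\text{ satisfies }|u|\le\operatorname{LIP}\Phi\text{ and }|b_j\cdot u|\ge g_{ij}(x)\text{ for all }j.$$
By compactness of the ball, this is a closed condition on the sequence $(g_{ij}(x))_j\in\mathbb R^{\mathbb N}$. So it is a Borel property of $x$. It holds along $\mathcal A_i$, with $u=(\Phi\circ\gamma)'(t)/\operatorname{Lip}(\gamma,t)$. Hence it holds a.e. on $A$.

For a.e. $x\in A$ we therefore have vectors $u_1,\dots,u_n\in\mathbb R^{n+1}$ such that
$$\eta\operatorname{Lip}(b\cdot\Phi,x)\le\max_i|b\cdot u_i|$$
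for all rational $b$, and by continuity for all $b$. Choose $b=(a,\beta)\ne0$ orthogonal to $u_1,\dots,u_n$. Then $\operatorname{Lip}(a\cdot\varphi+\beta f,x)=0$. Since $\|\cdot\|_x$ is a norm, $\beta\ne0$. So $f$ is differentiable at $x$, with $Df(x)=-a/\beta$.

### Parts (b) and (c)

By (2), every gradient at a point of differentiability equals $Df(x)$.

For existence, take $K$ and $G$ as constructed above for the cone $C(e_i,\theta)$. On the compact set $\{(\gamma,t):\gamma\in G,\ t\in\operatorname{dom}\gamma\}$, evaluation is continuous. For $s>0$, the function $|\operatorname{dom}\gamma\cap[t-s,t+s]|$ is upper semicontinuous on this set. The oscillation of the difference quotients of $\varphi\circ\gamma$ at $t$, over $0<|t'-t|<s$, is lower semicontinuous.

Hence the pairs for which $t$ is a density point and $(\varphi\circ\gamma)'(t)$ exists form a Borel set. Its image $R\subset K$ under evaluation is analytic, and so is $\mu$-measurable. By Lebesgue's theorems, compact subsets of $K\setminus R$ are $\overline Q$-null. Thus $\mu(K\setminus R)=0$. Doing this for each $i$ and translating parameters gives the required $n$ fragments through a.e. point. This proves (b).

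For (c), apply the uniqueness argument above to $\psi$. At a.e. point of the given subset,
$$b\mapsto\operatorname{Lip}(b\cdot\psi,x)=\Big\|\sum_{j=1}^kb_jD\psi_j(x)\Big\|_x$$
is a norm on $\mathbb R^k$. So the $k$ vectors $D\psi_j(x)\in\mathbb R^n$ are linearly independent, and $k\le n$. ∎

## 6. Optimal speed and null sets

Another choice of $\tau$ and $\rho$ gives the later sharpening of Bate's theorem in [S] and [CKS]. Write
$$\operatorname{lip}(f,x)=\liminf_{r\to0}\ \sup_{d(x,y)<r}\frac{|f(y)-f(x)|}{r}.$$

**Corollary 6.** *Let $(U,\varphi)$ be a differentiability chart, let $f$ be Lipschitz, and let $0<\sigma<1$. Let $A\subset U$ be a Borel set of positive measure on which $\operatorname{Lip}(f,\cdot)>0$. Then $\mu|_A$ has an Alberti representation by fragments in $A$ that satisfy*
$$(f\circ\gamma)'(t)\ge\sigma\operatorname{Lip}(f,\gamma(t))\operatorname{Lip}(\gamma,t)$$
*at every non-isolated $t$. Moreover, $\operatorname{lip}(f,x)=\operatorname{Lip}(f,x)$ for a.e. $x\in U$.*

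*Proof.* For a.e. $x\in A$, duality for the norm $\|\cdot\|_x$ provides $w\in\mathbb Q^n$ and positive rationals $\alpha,\kappa$ with
$$|w\cdot a|\le\|a\|_x\ \text{ for all }a,\qquad w\cdot Df(x)\ge\alpha+\kappa,\qquad\alpha\ge\sigma\operatorname{Lip}(f,x).$$
Cover almost all of $A$ by countably many compact sets $K\subset A$, each contained in some $U_m$, on which these inequalities hold with fixed $w,\alpha,\kappa$.

The first inequality gives $w\cdot D[d(z,\cdot)]\le1$ a.e. on $K$. So Proposition 5 applies with $\tau=f$ and $\rho=\alpha d$. By (7),
$$(f\circ\gamma)'(t)=1\ge\alpha\operatorname{Lip}(\gamma,t).$$
Combining the plans proves the first claim.

At density points $t$ of the domain, (7) also gives $\operatorname{lip}(f,\gamma(t))\ge\alpha$. Hence $\operatorname{lip}(f,x)\ge\sigma\operatorname{Lip}(f,x)$ a.e. on $U$. Let $\sigma\uparrow1$; the reverse inequality always holds. ∎

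Finally, we show that Bate's $\widetilde A$ sets, which include his $\widetilde A(\varphi)$ sets, are null in a differentiability chart [B, Theorems 6.6 and 6.9].

Take $\delta=\theta=\lambda/2$ in his definition. Such a set is then a countable union of Borel sets $A$, each with a Lipschitz map $\psi$ and a unit vector $w$ that satisfy two conditions:

- $\operatorname{Lip}(w\cdot\psi,x)>\lambda\operatorname{Lip}(\psi,x)$ for all $x\in A$.
- $A$ meets in zero length every fragment that is in the $\psi$-direction of $C(w,1-\lambda/2)$ and has $\psi$-speed $\lambda/2$.

Suppose that $\mu(A\cap U)>0$. Apply Corollary 6 with $f=w\cdot\psi$ and $\sigma=1/2$. Its fragments satisfy
$$1=w\cdot(\psi\circ\gamma)'(t)\ge\tfrac\lambda2\operatorname{Lip}(\psi,\gamma(t))\operatorname{Lip}(\gamma,t)\ge\tfrac\lambda2\,|(\psi\circ\gamma)'(t)|.$$
They therefore have the stated direction and speed, and so meet $A$ in zero length. But they represent $\mu|_{A\cap U}$, which is a contradiction.
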